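\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Forms that share almost all their primes]{Counting by hand the quadratic forms that share almost all their primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voight proved that exactly $67$ sets of primes, taken up to finite sets, are represented by positive definite binary quadratic forms of two or more fundamental discriminants. His proof uses Tatuzawa's lower bound for $L(1,\chi)$ and a computer search. We give a proof that uses neither: the sieve of Eratosthenes--Legendre bounds the discriminants, and the cases that remain are few enough to be printed and checked by hand.
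\end{abstract}

\maketitle

\section{Introduction}

A prime can be written as $x^2+8y^2$ exactly when it can be written as $x^2+16y^2$, although the first form belongs to the field $\Q(\sqrt{-2})$ and the second to $\Q(\sqrt{-1})$. How often do two fields meet in this way? Jagy and Kaplansky \cite{JK} collected examples by computer, and Voight \cite{Voight} found all of them. The purpose of this article is to give a simpler proof of his theorem.

A \emph{form} $\la a,b,c\ra=ax^2+bxy+cy^2$ will always be integral, primitive and positive definite, and is taken up to $GL_2(\Z)$-equivalence. Its discriminant is written $D=df^2$, with $d$ fundamental. Put $Q_1\sim Q_2$ if only finitely many primes are represented by one of $Q_1,Q_2$ and not by the other. For an equivalence class $C$ of this relation, let $\delta(C)$ be the set of those $d$ that occur among its members. The result to be proved (Theorem \ref{main} and Corollary \ref{pairs}) is as follows.

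\begin{thm*}[Voight]
The number of classes $C$ with $\#\delta(C)\ge2$ is $67$. Six of them have $\#\delta(C)=3$, and none has $\#\delta(C)\ge4$.
\end{thm*}

\begin{cor*}[Voight]
The number of unordered pairs $Q_1\sim Q_2$ with $d_1\ne d_2$ is $111$.
\end{cor*}

The proof in \cite{Voight}, the only earlier one known to us, has three stages. A theory of fields of definition for subsets of $\Gal(\overline\Q/\Q)$ shows that each class group involved contains at most two squares. Tatuzawa's theorem \cite{Tatuzawa} then gives $\min(|d_1|,|d_2|)\le 80604484$. Finally, a computer search of this range leaves $425$ orders, whose forms are compared. Explicit zero-free intervals for real $L$-functions have recently appeared (see \cite{Kimura} and the references there). They offer a substitute for Tatuzawa's theorem, but not for the search.

Our argument runs as follows. A few lines of Galois theory show that if $Q_1\sim Q_2$ and $d_1\neq d_2$, then each $Q_i$ is the only form in its genus (Proposition \ref{solitary}). We may then shrink the discriminants as long as the genus characters are unchanged (\S3). Apart from a short list, the two discriminants are now among $-32M$, $-64M$, $-96M$ for one odd squarefree $M$. The least prime $p\nmid 2M$ that is inert in $\Q(\sqrt{d_1d_2})$ satisfies $8M<p^4$. But $M$ is divisible by all the smaller odd inert primes, and their product soon exceeds $p^4$ (Lemma \ref{sieve}). This forces $p\le31$ and leaves $41$ candidates, and each false one is removed by a single Legendre symbol (\S4). The classes are then counted by linear algebra modulo $2$, without listing their forms (\S5).

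Several ingredients are borrowed. The conclusion of Proposition \ref{solitary}, and the use of dihedral Galois groups to reach it, come from \cite[\S4]{Voight}. The observation that small inert primes must divide the discriminants is \cite[Lemma 5.5]{Voight}. It serves there to sharpen the application of Tatuzawa's theorem, and our main point is that it makes that theorem unnecessary. Lemma \ref{split} is a classical device (see \cite[Lemma 5]{Weinberger}), and restrictions on conductors like those of Lemma \ref{conductor} appear in \cite[Lemma 5.4]{Voight} and \cite[\S2.2]{BGT}.

\section{Ring class fields and genera}

This section collects the textbook material that we use besides the Chebotarev density theorem. Let $\Cl(D)$ be the class group of discriminant $D$, let $h(D)$ be its order, and let $K=\Q(\sqrt d)$. A form of discriminant $D$ is the same thing as a subset $\{\sigma,\sigma^{-1}\}$ of $\Cl(D)$.

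\begin{prop}[{\cite[\S9]{Cox}}]\label{rcf}
There is a Galois extension $R$ of $\Q$ containing $K$, with $\Gal(R/K)=\Cl(D)$, such that every element of $\Gal(R/\Q)$ outside $\Cl(D)$ has order $2$. Each set $\{\sigma,\sigma^{-1}\}$ is a conjugacy class. With finitely many exceptions, a prime is represented by the corresponding form if and only if this is its Frobenius class.
\end{prop}

We denote elements of $\Q^*/\Q^{*2}$ by integers representing them. Let $X(D)$ be the subgroup generated by the numbers $(-1)^{(p-1)/2}p$, for the odd primes $p\mid D$, and by a group $T(D)$. This is trivial if $D$ is odd, and for $D=-4N$ it is given by
\[
\begin{array}{c|ccccc}
N\bmod 8&3,7&1,4,5&2&6&0\\ \hline
T(D)&1&\la-1\ra&\la-2\ra&\la2\ra&\la-1,2\ra.
\end{array}
\]
We have $d\in X(D)$, and $X(D)$ determines both $T(D)$ and the odd primes dividing $D$.

\begin{prop}[{\cite[\S3B]{Cox}}]\label{genus}
For $\sigma\in\Cl(D)$, choose $n$ prime to $2D$ and represented by $\sigma$, and put $g_\sigma(a)=(a/n)$ for squarefree $a\in X(D)$. Then $\sigma\mapsto g_\sigma$ is well defined and identifies $\Cl(D)/\Cl(D)^2$ with the group of characters $g\colon X(D)\to\{\pm1\}$ such that $g(d)=1$. A prime $p\nmid2D$ is represented by some $\sigma$ with $g_\sigma=g$ if and only if $(a/p)=g(a)$ for all $a\in X(D)$.
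\end{prop}

We call such a character $g$, or its coset in $\Cl(D)$, a \emph{genus}. The size of a genus is
\[ \kappa(D)=\#\Cl(D)^2=2h(D)/\#X(D). \]

\begin{prop}[{\cite[\S7]{Cox}}]\label{orders}
For $r>1$ there is a surjective homomorphism $\Cl(r^2D)\to\Cl(D)$ which acts on genera by restriction to $X(D)$. Moreover,
\[ h(r^2D)=\frac{h(D)\,r}{w}\prod_{p\mid r}\Bigl(1-\frac{(D/p)}{p}\Bigr), \]
where $w=3$ if $D=-3$, $w=2$ if $D=-4$, and $w=1$ otherwise.
\end{prop}

\section{Characterizing equivalence via genera}

We first translate the problem into one about the characters $g$.

\begin{defn}
A form $\{\sigma,\sigma^{-1}\}$ is \emph{solitary} if $\sigma\Cl(D)^2=\{\sigma,\sigma^{-1}\}$. We write $\Sigma(D)$ for the set of genera of the solitary forms of discriminant $D$.
\end{defn}

These are the bi-idoneal forms of \cite{JK}. Plainly $\Sigma(D)$ is empty unless $\kappa(D)\le2$.

\begin{prop}\label{solitary}
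If $Q_1\sim Q_2$ and $d_1\ne d_2$, then $Q_1$ and $Q_2$ are solitary.
\end{prop}

\begin{proof}
Let $\pi_i$ be the restriction map from $\Gal(R_1R_2/\Q)$ to $\Gal(R_i/\Q)$. By Chebotarev's theorem, the set $S=\pi_i^{-1}\{\sigma_i,\sigma_i^{-1}\}$ is the same for $i=1,2$. If $\gamma$ fixes $K_1$ but not $K_2$, then $\pi_2(\gamma^2)=1$, so $\gamma^2S=S$. Hence multiplication by $\pi_1(\gamma)^2$ preserves $\{\sigma_1,\sigma_1^{-1}\}$. These $\gamma$ generate $\Gal(R_1R_2/K_1)$, being the complement of a subgroup of index $2$. So the elements $\pi_1(\gamma)^2$ generate $\Cl(D_1)^2$, and $\sigma_1\Cl(D_1)^2\subset\{\sigma_1,\sigma_1^{-1}\}$. The reverse inclusion is trivial, and the same argument applies to $Q_2$.
\end{proof}

Call $D=df^2$ \emph{minimal} if $X(df'^2)\neq X(D)$ for every proper divisor $f'$ of $f$. By the definition of $X(D)$, this means that $f=2^eu$, where $u$ is odd, squarefree and prime to $d$, and
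\begin{equation}\label{minimal}
e\in\{0,2,3\}\text{ if }2\nmid d,\qquad e\in\{0,2\}\text{ if }4\parallel d,\qquad e\in\{0,1\}\text{ if }8\mid d.
\end{equation}
For given $d$, these values of $e$ give different groups $T(D)$. So a minimal $D$ is determined by $d$ and $X(D)$.

\begin{prop}\label{dictionary}
The classes $C$ with $\#\delta(C)\ge2$ correspond bijectively to the pairs $(X,g)$ for which at least two minimal discriminants $D$ satisfy $X(D)=X$ and $g\in\Sigma(D)$. The number of such $D$ is $\#\delta(C)$.
\end{prop}

\begin{proof}
Up to a finite set, a solitary form with $X(D)=X$ and genus $g$ represents just the primes $p$ with $(a/p)=g(a)$ for all $a\in X$. These primes determine $(X,g)$, because for $a\notin X$ the symbol $(a/p)$ takes both signs on them infinitely often. So two solitary forms are related by $\sim$ if and only if they have the same pair $(X,g)$. By Proposition \ref{solitary}, all members of a class with $\#\delta(C)\ge2$ are solitary.

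Given a solitary form of discriminant $D$, write $D=r^2D_0$ with $D_0$ minimal and $X(D_0)=X(D)$. The surjection $\Cl(D)\to\Cl(D_0)$ maps each genus onto a genus. The image of the form is therefore solitary, with the same pair $(X,g)$. Thus each $d\in\delta(C)$ comes from exactly one minimal discriminant.
\end{proof}

If $\kappa(D)=1$, then $\Sigma(D)$ consists of all genera. When $\kappa(D)=2$, one more condition is needed, given by a character familiar from the R\'edei--Reichardt theory of the $4$-rank. For $D=-4N$, define the \emph{test numbers} as follows. For each prime power $q\parallel N$, take $q+N/q$ if $N$ is even and $4q+N/q$ if $N$ is odd. In addition, take $(N+1)/2$ if $N\equiv1\pmod4$, and $N/4+1$ if $8\mid N$.

\begin{lem}\label{psi}
Let $D=-4N$ with $N>8$ and $\kappa(D)=2$. Suppose that $\psi\in X(D)\setminus\{1,d\}$ satisfies $(\psi/n)=1$ for every test number $n$. Then
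\[ \Sigma(D)=\{g: g(d)=1,\ g(\psi)=-1\}. \]
\end{lem}

\begin{proof}
The subgroup $\Cl(D)[2]$ has index $\kappa(D)=2$, and the solitary forms are those outside it. The forms $\la q,0,N/q\ra$ generate the group of diagonal forms, of order $2^{\omega-1}$, where $\omega$ is the number of primes dividing $N$. Since $\#\Cl(D)[2]=\#X(D)/2$, this group is all of $\Cl(D)[2]$ unless $N\equiv1\pmod4$ or $8\mid N$. In those cases it has index $2$, and a further generator is $\la2,2,(N+1)/2\ra$ or $\la4,4,N/4+1\ra$, respectively. These generators represent the test numbers, which are prime to $2D$. So the nontrivial character $\sigma\mapsto g_\sigma(\psi)$ has kernel $\Cl(D)[2]$.
\end{proof}

\section{Bounding discriminants}

Call $D$ \emph{admissible} if it is minimal and $\kappa(D)\le2$. In this section we find the groups $X$ that belong to more than one admissible discriminant.

\begin{prop}\label{list}
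Suppose that $X=X(D)$ for at least two admissible $D$. Then all the corresponding values of $|D|$ lie in one row of Table \textup{\ref{big}}, or else $\#X=4$ and they form one of the pairs
\begin{gather}
\{15,75\},\ \{20,100\},\ \{32,64\},\ \{36,48\},\label{four}\\
\{39,507\},\ \{55,275\},\ \{63,147\},\ \{99,363\},\ \{112,196\}.\label{five}
\end{gather}
\end{prop}

We start from the fact that a split prime cannot be small.

\begin{lem}\label{split}
Let $p$ be a prime with $(D/p)=1$, and let $\kappa(D)\le n$ with $n\in\{1,2\}$. Then $4p^{2n}=x^2+|D|y^2$ for some integers $x,y$ with $p\nmid x$. In particular, $|D|<4p^{2n}$.
\end{lem}

\begin{proof}
In the order of discriminant $D$ we have $(p)=\frakp\overline\frakp$ with $\frakp\ne\overline\frakp$, and $\frakp^{2n}$ has a generator $\alpha=(x+y\sqrt D)/2$. Taking norms gives the equation. As $\alpha\in\frakp$ and $\overline\alpha\notin\frakp$, we have $p\nmid x$, and hence $xy\ne0$.
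\end{proof}

From now on, $M$ is the product of the odd primes dividing $D$.

\begin{lem}\label{conductor}
Let $D=df^2$ be admissible, with $f\notin\{1,3\}$. Then either $D$ has one of the types
\begin{enumerate}
\item[(I)] $D=-32M$;
\item[(II)] $D=-64M$, where $M\equiv1\pmod4$, $M>1$ and $\kappa(-4M)=1$;
\item[(III)] $D=-96M$, where $M\equiv15\pmod{18}$ and $\kappa(-32M/3)=1$;
\end{enumerate}
or $D$ is one of the following \emph{sporadic} discriminants:
\[
\begin{array}{c|l||c|l}
|d|&f&|d|&f\\ \hline
3&4,5,7,8,11,13&11&5,15\\
4&4,5,7,12,15,20&24&5,10\\
7&4,8,12,24&19,51,84,91&5\\
15,39,55&4,8&8,56&6\\
&&20&12
\end{array}
\]
\end{lem}

\begin{proof}
For minimal $D$ with $f>1$, Proposition \ref{orders} and \eqref{minimal} give
\begin{equation}\label{kappa}
\kappa(D)=\frac{\kappa(d)}{w}\prod_{p\mid f}\lambda_p,\qquad
\lambda_p=\begin{cases}
(p-(d/p))/2,&p>2;\\
2-(d/2),&p=2,\ 8\nmid d;\\
1,&p=2,\ 8\mid d.
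\end{cases}
\end{equation}
For $d=-3$ the product is at most $6$, and the available factors are $\lambda_2=\lambda_5=\lambda_7=3$ and $\lambda_{11}=\lambda_{13}=6$. For $d=-4$ it is at most $4$, and the available factors are $\lambda_2=\lambda_3=\lambda_5=2$ and $\lambda_7=4$. This gives the entries for these two fields.

Let $d<-4$. Then $\kappa(d)\prod\lambda_p\le2$, so $f$ has no prime factor above $5$. We apply Lemma \ref{split} to $d$.

If $5\mid f$, then $(d/5)=1$, $\kappa(d)=1$, and $\lambda_p=1$ for the other primes $p\mid f$. From $|d|y^2=100-x^2$ we get $|d|\in\{11,19,24,51,84,91\}$. Among these, $2\mid f$ is possible only for $24$, and $3\mid f$ only for $11$.

Otherwise $f=2^e$ or $3\cdot2^e$ with $e>0$. If $d$ is odd, then $(d/2)=1$, and $|d|y^2=64-x^2$ gives $|d|\in\{7,15,39,55\}$. Here $3\mid f$ forces $d=-7$, since for $d=-55$ we have $\kappa(d)=\lambda_3=2$.

Finally, let $d$ be even. If $3\nmid f$, we have type (I) or (II). If $3\mid f$ and $(d/3)=-1$, then $\lambda_2=\kappa(d)=1$, and we have type (III). Suppose that $3\mid f$ and $(d/3)=1$. If $4\parallel d$, then $\kappa(d)=1$, and $|d|y^2=36-x^2$ gives $d=-20$. If $8\mid d$, then $|d|y^2=324-x^2\in\{320,308,260,224,128,68\}$ gives $d=-8$ or $-56$.
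\end{proof}

The next lemma takes the place of a lower bound for class numbers. For $k\in\{2,3,6\}$, let $q_1<q_2<\cdots$ be the primes $q\ge5$ with $(k/q)=-1$. The first fourteen are
\[
\begin{array}{c|l}
k=2&5,11,13,19,29,37,43,53,59,61,67,83,101,107\\
k=3&5,7,17,19,29,31,41,43,53,67,79,89,101,103\\
k=6&7,11,13,17,31,37,41,59,61,79,83,89,103,107.
\end{array}
\]

\begin{lem}\label{sieve}
If $24q_1\cdots q_t<q_{t+1}^4$, then $t\le4$.
\end{lem}

\begin{proof}
Write $P=q_1\cdots q_t$ and $p=q_{t+1}$, and suppose that $t\ge5$. Then $P>3\cdot10^5$, so $p>50$ and $t\ge7$. Then $P>4\cdot10^8$, so $p>300$ and $t\ge14$.

Consider the integers $n\equiv p\pmod{24}$ with $|n|<p$. Each has $(k/|n|)=-1$, so none is prime to $P$. For $m\mid P$, the number of them divisible by $m$ is within $1$ of $p/(12m)$. Inclusion and exclusion gives $0\ge(p/12)\prod_{i\le t}(1-1/q_i)-2^t$, that is,
\[ p\le B_t:=12\prod_{i\le t}\frac{2q_i}{q_i-1}. \]
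In each of the three rows above, $\prod q_i/(q_i-1)<2$ and $\prod q_i>4\cdot10^{21}$. Therefore $B_{14}^4<(4\cdot10^5)^4<24q_1\cdots q_{14}$. For $i>14$ we have $(2q_i/(q_i-1))^4<17<q_i$. Hence $p^4\le B_t^4<24P$, a contradiction.
\end{proof}

\begin{lem}\label{generic}
If admissible discriminants of two of the types \textup{(I)--(III)} have the same $M$, then
\[ M\in\{5,15,21,33,57,105,165,195,285,345,1365\}. \]
\end{lem}

\begin{proof}
Apply Lemma \ref{split} to $-32M$, $-4M$ or $-32M/3$, according to the type. For every odd prime $\ell$ we obtain
\begin{equation}\label{tests}
\begin{array}{lrcl}
\text{(I)}&(-2M/\ell)=1&\Longrightarrow&8M<\ell^4;\\
\text{(II)}&(-M/\ell)=1&\Longrightarrow&M<\ell^2;\\
\text{(III)}&(-6M/\ell)=1&\Longrightarrow&M<\ell^2.
\end{array}
\end{equation}
Put $k=2,3,6$ for the pairs of types (I,II), (I,III), (II,III), respectively. If $\ell\nmid M$, the product of the two relevant symbols is $(k/\ell)$. So if also $(k/\ell)=-1$, one of them is $1$. It follows that $8M<\ell^4$, and even $M<\ell^2$ when $k=6$.

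If $3\nmid M$, then $k=2$, and $\ell=3$ gives $M=5$. Otherwise let $p=q_{t+1}$ be the first of the $q_i$ not dividing $M$. Then $24q_1\cdots q_t\le8M<p^4$, so $t\le4$ by Lemma \ref{sieve}.

Thus $M$ is a squarefree multiple of $3q_1\cdots q_t$, prime to $p$, less than $p^4/8$ (less than $p^2$ if $k=6$), and subject to the congruences of Lemma \ref{conductor}. Here are all such numbers; the omitted values of $p$ yield none.
\[
\begin{array}{c|c|l}
k&p&M\\ \hline
2&5&21,\ 33,\ 57,\ 69_5\\
&11&105,\ 285_7,\ 345,\ 465_7,\ 645_{17},\ 705_7,\ 885_7,\ 1005_{13},\\
&&1065_{13},\ 1185_{29},\ 1245_7,\ 1365,\ 1545_7,\ 1605_{31},\ 1785_{13}\\
&13&165,\ 2805_7\\
&19&2145_7\\ \hline
3&5&33,\ 51_5,\ 69_5\\
&7&15,\ 195,\ 285\\
&17&105,\ 1365_{11},\ 1995_{11},\ 3255_{13},\ 3885_{13},\ 4515_{11},\\
&&6405_{11},\ 7035_{13},\ 7665_{11},\ 8295_{11},\ 10185_{13}\\ \hline
6&7&33\\
&11&105
\end{array}
\]
A subscript is a prime $\ell$ at which \eqref{tests} fails, in line (II) when $k=2$ and in line (III) when $k=3$. The entries without a subscript all occur in the statement.
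\end{proof}

\begin{proof}[Proof of Proposition \ref{list}]
Suppose first that $T(D)\ne\la-1,2\ra$, so that types (I)--(III) do not occur. At most one minimal $D$ with $f\in\{1,3\}$ has $X(D)=X$. Indeed, $X$ then determines which prime discriminants other than $-3$ are factors of $d$, and the condition $d<0$ decides whether $-3$ is one. So one of our discriminants is sporadic. We group the sporadic values of $|D|$ with $T(D)\neq\la-1,2\ra$ according to $X$, and add in brackets the value with $f\in\{1,3\}$ when there is one:
\begin{gather*}
48\,[36];\quad 75\,[15];\quad 100\,[20];\quad 112,196;\quad 147\,[63];\quad 275\,[55];\quad 363\,[99];\\
507\,[39];\quad 240,900\,[180];\quad 600\,[120];\quad 624\,[468];\quad 1008\,[84];\quad 2100\,[420];\\
475\,[95];\quad 1275\,[255];\quad 2275\,[455];\quad 2475\,[495];\quad 880.
\end{gather*}
The bracketed values in the last line are not admissible, by Lemma \ref{split} with $p=2$. That line therefore contributes nothing, and the other groups occur in the statement.

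Now suppose that $T(D)=\la-1,2\ra$, so that $X$ is determined by $M$. If one of our discriminants is sporadic, then $M\in\{1,3,5,7,15,21,39,55\}$. Otherwise Lemma \ref{generic} applies. For each of these $M$, write down the sporadic values of $|D|$, then $32M$, then $64M$ if $M\equiv1\pmod4$, and $96M$ if $M\equiv15\pmod{18}$. Delete $32\cdot55$, $64\cdot285$ and $96\cdot1365$, which violate \eqref{tests} at $\ell=3$, $7$ and $11$. A single value remains for $M=55$. The case $M=1$ gives $\{32,64\}$, and the other cases give the lower part of Table \ref{big}.
\end{proof}

\section{Counting the classes}

It remains to intersect the sets $\Sigma(D)$ for the discriminants of Proposition \ref{list}. We first need $\kappa(d)$ for their fundamental discriminants. It is classical that $\kappa(d)=1$ when $|d|\in\{3,7,11,15\}$, and when $|d|/4$ is one of
\[ 1,2,5,6,10,13,21,22,30,33,42,57,70,78,105,130,165,190,210,330,345,1365, \]
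all of which are among Euler's idoneal numbers \cite[\S3C]{Cox}. (The completeness of Euler's list plays no part.)

The nine remaining $d$ are in Table \ref{squares}. The group $\Cl(d)$ is generated by the prime ideals of prime norm $p\le\sqrt{|d|/3}$, and the ramified ones have trivial square. The table gives a form $F$ of order $2$ that properly represents $p^2$ for every split $p$ in this range. Hence $\Cl(d)^2=\{1,F\}$ and $\kappa(d)=2$.

Formula \eqref{kappa} now gives every $\kappa(D)$. It equals $1$ throughout \eqref{four}, while each pair in \eqref{five} has a member with $\kappa(D)=2$. In Table \ref{big}, the entries with $\kappa(D)=2$ are those that carry an element $\psi$, and this $\psi$ satisfies the hypothesis of Lemma \ref{psi}.

An intersection of sets $\Sigma(D)$ from one row is therefore defined by equations $g(d)=1$ and $g(\psi)=-1$. It is empty if they are inconsistent. Otherwise its size is the index in $X$ of the subgroup generated by the $d$ and $\psi$ involved. The last column of Table \ref{big} records this size for each pair.

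\begin{exm}
Take the last row. For $D=-43680$ the test numbers are $1373$, $3643$, $2189$, $1567$, $853$, $2731$, and $(-26/n)=1$ for each. For $D=-87360$ they are $1381$, $7283$, $4373$, $3127$, $1693$, $5461$, and $(-35/n)=1$ for each. The elements $-2730$, $-1365$, $-26$, $-35$ are independent in $X$, which has order $64$, so the row gives four classes. One of them contains $\la88,32,127\ra$ and $\la127,4,172\ra$.
\end{exm}

\begin{thm}\label{main}
There are $61$ classes $C$ with $\#\delta(C)=2$, there are $6$ with $\#\delta(C)=3$, and there are none with $\#\delta(C)\ge4$.
\end{thm}

\begin{proof}
Let $n_j$ be the number of classes with $\#\delta(C)=j$. By Proposition \ref{dictionary}, the sum $\sum_{j\ge2}\binom j2n_j$ is the total size of the intersections $\Sigma(D_1)\cap\Sigma(D_2)$, over unordered pairs of minimal discriminants with the same $X$.

When $\#X=4$, the equations $g(d_1)=g(d_2)=1$ force $g=1$, and $1\in\Sigma(D)$ if and only if $\kappa(D)=1$. So each pair in \eqref{four} contributes $1$, and each pair in \eqref{five} contributes $0$. The last column of Table \ref{big} adds up to $75$. Hence
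\[ \sum_{j\ge2}\binom j2n_j=79. \]

That column also shows that exactly eleven triples have nonempty pairwise intersections. For five of them the equations are inconsistent, because a product of the $d$ equals one of the $\psi$ in $X$. For the other six, the $d$ and $\psi$ generate $X$, and the unique solution is $g=(\,\cdot\,/p)$ with $p$ as shown.
\[
\begin{array}{l|l||l|c}
|D|&\text{relation in }X&|D|&p\\ \hline
96,288,576&(-6)(-2)=3&96,192,288&73\\
480,1440,2880&(-30)(-10)(-5)=-15&480,960,2880&23\\
480,2400,2880&(-30)(-6)(-5)=-1&480,1440,2400&11\\
672,1344,2016&(-42)(-21)=2&1440,2400,2880&7\\
1056,2112,3168&(-66)(-22)=3&672,1344,4032&23\\
&&3360,6720,10080&71
\end{array}
\]
A class with $\#\delta(C)\ge4$ would give four consistent triples from one row of Table \ref{big}, and no row has more than three. So $n_j=0$ for $j\ge4$, $n_3=6$, and $n_2=79-3\cdot6=61$.
\end{proof}

To count pairs of forms, we restore the discriminants that are not minimal.

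\begin{cor}\label{pairs}
The number of unordered pairs $Q_1\sim Q_2$ with $d_1\ne d_2$ is $111$.
\end{cor}

\begin{proof}
We have just found $79$ pairs in which both discriminants are minimal. Suppose that a member of a pair has discriminant $D=r^2D_0$, where $r>1$, $D_0$ is minimal and $X(D)=X(D_0)$. Then $\Sigma(D)\subset\Sigma(D_0)$, so $D_0$ occurs in one of the $79$ pairs, and $h(D)/h(D_0)=\kappa(D)/\kappa(D_0)\le2$. An odd prime factor of $r$ would divide $D_0$ and make this ratio at least $3$. So $r$ is a power of $2$.

If $D_0$ is odd, then $r=2$ because $T(D)=T(D_0)$. The ratio is then $3$ for $D_0=-75$ and $1$ for $D_0=-15$, so $D=-60$, which gives one new pair.

If $D_0$ is even, the ratio is $r$. Thus $r=2$, $\kappa(D_0)=1$ and $\kappa(D)=2$, so $\#X>4$ and $D_0$ is in Table \ref{big}. The condition $T(D)=T(D_0)$ leaves the thirteen discriminants of Table \ref{nonminimal}. Lemma \ref{psi} and the same linear algebra give the $31$ further pairs counted there. The total is $79+1+31=111$.
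\end{proof}

\section*{Tables}

In Table \ref{big}, an entry $|D|\,(a)$ means that $a$ is the squarefree part of $D$ and that $\kappa(D)=1$, so $\Sigma(D)$ is defined by $g(a)=1$. An entry $|D|\,(a;\psi)$ means that $\kappa(D)=2$ and that $\Sigma(D)$ is defined by $g(a)=1$, $g(\psi)=-1$. The last column gives $\#(\Sigma(D_i)\cap\Sigma(D_j))$ for $i<j$, in lexicographic order.

In Table \ref{nonminimal}, the last line gives the sum of $\#(\Sigma(D)\cap\Sigma(D'))$ over those $D'$, with the same $X$ and a different $d$, that occur in Table \ref{big} or earlier in Table \ref{nonminimal}.

\begin{table}[ht]
\small
\[
\begin{array}{r|r|l|l}
M&\#X&\text{Discriminants}&\text{Intersections}\\ \hline\hline
15&8&120\,(-30),\ 600\,(-6;10)&1\\
15&8&180\,(-5),\ 240\,(-15),\ 900\,(-1;15)&2,1,0\\
21&8&84\,(-21),\ 1008\,(-7;-3)&1\\
39&8&468\,(-13;3),\ 624\,(-39;-3)&0\\
105&16&420\,(-105),\ 2100\,(-21;-5)&2\\ \hline
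3&8&96\,(-6),\ 192\,(-3),\ 288\,(-2),\ 576\,(-1;3)&2,2,1,2,0,1\\
5&8&160\,(-10),\ 320\,(-5;-1),\ 1600\,(-1;5)&1,1,0\\
7&8&224\,(-14;2),\ 448\,(-7)&0\\
15&16&480\,(-30),\ 960\,(-15),\ 1440\,(-10;-15),&4,2,2,2,0,\\
&&\quad2400\,(-6;-15),\ 2880\,(-5;-1)&\quad0,2,2,1,1\\
21&16&672\,(-42),\ 1344\,(-21;-3),&2,2,2,1,2,0\\
&&\quad2016\,(-14;2),\ 4032\,(-7;-3)&\\
33&16&1056\,(-66;33),\ 2112\,(-33;3),\ 3168\,(-22;33)&1,2,1\\
39&16&1248\,(-78),\ 2496\,(-39;-3)&2\\
57&16&1824\,(-114;-2),\ 3648\,(-57;-3)&1\\
105&32&3360\,(-210),\ 6720\,(-105;-5),\ 10080\,(-70;-6)&4,4,2\\
165&32&5280\,(-330),\ 10560\,(-165;-11)&4\\
195&32&6240\,(-390;-39),\ 18720\,(-130;-39)&4\\
285&32&9120\,(-570;6),\ 27360\,(-190;-15)&2\\
345&32&11040\,(-690;-15),\ 22080\,(-345;-5)&2\\
1365&64&43680\,(-2730;-26),\ 87360\,(-1365;-35)&4
\end{array}
\]
\caption{Admissible Discriminants with a Common Group $X$ ($\#X\ge8$)}\label{big}
\end{table}

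\begin{table}[ht]
\small
\[
\begin{array}{r|l|l||r|l|l}
|d|&\text{Split }p&F&|d|&\text{Split }p&F\\ \hline\hline
39&2&\la3,3,4\ra&1560&7,17,19&\la10,0,39\ra\\
55&2&\la4,3,4\ra&2280&7,17&\la19,0,30\ra\\
56&3&\la2,0,7\ra&2760&11,13,29&\la6,0,115\ra\\
264&5,7&\la3,0,22\ra&10920&11,19,29&\la30,0,91\ra\\
456&5&\la6,0,19\ra&&&
\end{array}
\]
\caption{Nine Fundamental Discriminants with $\kappa(d)=2$}\label{squares}
\end{table}

\begin{table}[ht]
\small
\setlength{\arraycolsep}{3pt}
\[
\begin{array}{c|ccccccccccccc}
|D|&336&384&640&720&768&1152&1680&1920&2688&3840&4992&13440&21120\\ \hline\hline
\psi&-3&3&-1&-1&-2&-1&-5&-5&7&10&3&15&-6\\
\text{Pairs}&1&2&1&1&2&2&2&5&4&4&1&4&2
\end{array}
\]
\caption{Nonminimal Discriminants (Used Only in Corollary \ref{pairs})}\label{nonminimal}
\end{table}

\clearpage

\begin{thebibliography}{9}

\bibitem{BGT}
Y. Bilu, S. Gun and E. Tron, \emph{Effective multiplicative independence of 3 singular moduli}, arXiv:2207.05183.

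\bibitem{Cox}
D. A. Cox, \emph{Primes of the form $x^2+ny^2$}, 2nd ed., Wiley, Hoboken, NJ, 2013.

\bibitem{JK}
W. C. Jagy and I. Kaplansky, \emph{Positive definite binary quadratic forms that represent the same primes}, unpublished manuscript, described in \cite{Voight}.

\bibitem{Kimura}
I. Kimura, \emph{Imaginary quadratic fields of class number at most 2000}, arXiv:2610.21511.

\bibitem{Tatuzawa}
T. Tatuzawa, \emph{On a theorem of Siegel}, Jap. J. Math. \textbf{21} (1951), 163--178.

\bibitem{Voight}
J. Voight, \emph{Quadratic forms that represent almost the same primes}, Math. Comp. \textbf{76} (2007), 1589--1617; arXiv:math/0410266.

\bibitem{Weinberger}
P. J. Weinberger, \emph{Exponents of the class groups of complex quadratic fields}, Acta Arith. \textbf{22} (1973), 117--124.

\end{thebibliography}

\end{document}
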